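# Equivariant quantum Pieri rules for all classical flag varieties, and a two-row rule in type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a Graham-positive Pieri rule for the torus-equivariant quantum cohomology of the complete flag varieties of types A, B, C and D. One factor is an arbitrary Schubert class, and the other is a special class from any Grassmannian of the group. In type A we also give a Graham-positive rule for multiplying by any Schubert class whose Lehmer code has at most two nonzero entries. Both rules come from parametrizing spaces of rational curves by root subgroups.

## 1. Introduction

Let $G$ be a simple, simply connected complex group, with maximal torus $T$, opposite Borel subgroups $B,B^-$ and Weyl group $W$. Put $X=G/B$, $X_w=\overline{BwB/B}$, $X^u=\overline{B^-uB/B}$ and $\xi^u=[X^u]\in H_T^*(X;\mathbb Q)$. In equivariant quantum cohomology write
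$$\xi^u\star\xi^v=\sum_{w,d}c_{u,v}^{w,d}\,q^d\,\xi^w .$$
The $c_{u,v}^{w,d}$ are polynomials in the simple roots with nonnegative coefficients [Gr, Mi]. Robinson [Ro], extending Sottile [So], gave a formula exhibiting this positivity when $G=SL_n$, $d=0$ and $v=s_{k-p+1}\cdots s_k$.

### Best previous results

* **Type A, one row or column.** Robinson's rule has a geometric proof [LRSY]. It has been extended to equivariant quantum $K$-theory by Fan–Guo–Li–Xiong [FGLX], Naito–Nguyen–Sagaki [NNS] and Samuel [Sa].
* **Type A, larger shapes.** Hooks are treated in [So, FGX], and hooks plus a box in [MPP]. Yu [Yu] gave a positive rule for two-row Schur classes in ordinary cohomology, and a product formula for a double version of their generating function.
* **Types B, C, D, Grassmannians.** When both factors come from the same isotropic Grassmannian, there are ordinary [PR, BKT], quantum [BKT, LL] and equivariant [LR] Pieri rules.
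* **Types B, C, complete flags.** Bergeron and Sottile [BS] multiply an arbitrary class by a special class of the *maximal* isotropic Grassmannian, in ordinary cohomology. Kirillov and Maeno [KM] give non-equivariant Pieri-type identities for elementary symmetric functions of type B Dunkl elements.

### What is new

**Theorem A** computes $c_{u,v}^{w,d}$ positively in every classical type, for all $u,w,d$. Here $v$ is a special element, of row or column kind, for any Grassmannian of $G$. To my knowledge this is the first equivariant, and so the first equivariant quantum, Pieri rule for complete flags in types B, C and D. For the row classes of non-maximal isotropic Grassmannians it is new even in ordinary cohomology.

**Theorem B** stays in Robinson's type A. Up to the diagram automorphism, his $v$ are the permutations whose Lehmer code has one nonzero entry. We allow two nonzero entries, in any positions and of any sizes. This contains Yu's two-row classes and also non-Grassmannian classes, and the rule is equivariant and quantum.

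We do not treat $K$-theory.

### Sources of the method

Computing Pieri coefficients from an image in projective space is classical; see [So, BKT, LRSY]. Splitting quadrics into hyperplanes to obtain equivariant positivity is from [LR]. For $d=0$ our parametrization is that of Deodhar and Marsh–Rietsch [De, MR]. Quantum analogues of Richardson varieties are studied in [Ka, GGG], and [FGLX] uses recursions by affine simple reflections. Parallel classes appear in [Yu], and our straightening is modelled on geometric shifting [Kn].

The idea added here is to compute the image one root subgroup at a time. All the intermediate images lie in a small explicit family.

## 2. The rules

### 2.1 Root words

Let $\alpha_1,\alpha_2,\dots$ be the simple roots, $\theta$ the highest root and $\alpha_0=-\theta$. Let $2\rho$ and $2\rho^\vee$ be the sums of the positive roots and coroots. Degrees $d$ lie in the coroot lattice $Q^\vee$.

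For $d\ge0$ define $\mathsf z_d\in W$ by $\mathsf z_0=1$ and $\mathsf z_d=s_\gamma\cdot\mathsf z_{d-\gamma^\vee}$. Here $\gamma$ is maximal among positive roots with $\gamma^\vee\le d$, and the dot is the Demazure product. Call $(u,w,d)$ *admissible* if $d\geq 0$ and $u\le w\cdot\mathsf z_d$. Otherwise all $c_{u,v}^{w,d}$ vanish (Lemma 1). Put
$$D=\ell(w)-\ell(u)+\langle2\rho,d\rangle .$$

Write elements of $W_{\rm af}=W\ltimes Q^\vee$ as $\hat u=u\zeta^\lambda$ and $\hat w=w\zeta^\mu$, and let $s_0=\zeta^{\theta^\vee}s_\theta$. Write $\hat u\preceq\hat w$ if $(u,w,\mu-\lambda)$ is admissible. Call $i\geq0$ a *descent* of $\hat w$ if $w^{-1}\alpha_i<0$.

A *root word* for a pair $\hat u\preceq\hat w$ is a sequence of roots defined recursively. If $\hat u=\hat w$ it is empty. Otherwise choose a descent $i$ of $\hat w$.

* **(R1)** If $\hat u\preceq s_i\hat w$, take a root word for $(\hat u,s_i\hat w)$ and append $\alpha_i$.
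* **(R2)** If not, take a root word for $(s_i\hat u,s_i\hat w)$ and apply $s_{\alpha_i}$ to each entry.

A root word for $(u,w,d)$ is one for $(u,w\zeta^d)$. Proposition 2 shows that root words exist and have length $D$. For $d=0$ one may choose the descents by reading a reduced word for $w$ from left to right. In general one may read a reduced word for $\zeta^{w(2\rho^\vee)}$ periodically.

### 2.2 The Pieri rule

In type $A_{n-1}$ put $N=n$. In types $B_n,C_n,D_n$ put $N=2n$ and $\bar a=2n+1-a$. The vector representation $V$ has a basis $\mathbf e_a$, $a\in[N]$. In type B there is one more basis vector, with index $o=\bar o=n+\frac12$.

The weight of $\mathbf e_a$ is $t_a$, and $t_{\bar a}=-t_a$. The group $B$ is upper triangular and $W\subset S_N$. We have $\alpha_i=t_i-t_{i+1}$ for $1\le i<n$, and $\alpha_n=t_n,\ 2t_n,\ t_{n-1}+t_n$ in types B, C, D. In these types put $s_{2n-i}=s_i$.

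**Special elements.** For $1\le j\le m<N$ let
$$v_{j,m}=s_ms_{m-1}\cdots s_j .$$
For $j\le n$ these index the row classes of the Grassmannian of (isotropic) $j$-planes. For $j=2n-k>n$ they are Robinson's elements $s_{k-p+1}\cdots s_k$, which index the column classes.

In type D we use $v_{j,m}$ only when $m\le n-2$ or $j\ge n+2$. For $1\le j\le n\le m<2n$ with $(j,m)\ne(n,n)$ we use
$$v'_{j,m}=(s_m\cdots s_{n+1}s_n\,s_{n-2}\cdots s_1)\,s_1s_2\cdots s_{j-1},$$
of length $m-j$. The remaining special classes of type D are images of these under the automorphism $s_{n-1}\leftrightarrow s_n$.

**The $j$-process.** A state is a pair $(A,L)$. Here $A$ is a set of basis indices, and $L$ is a subspace of the vector space with basis $\varepsilon_i$, $i\le\bar i$. Put $\varepsilon_{\bar i}=-\varepsilon_i$ in type C and $\varepsilon_{\bar i}=\varepsilon_i$ in types B and D. In type A, $L=0$ throughout.

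Start with $A=u[j]=\{u(1),\dots,u(j)\}$, adding $o$ in type B if $j>n$. Let $L$ be spanned by the $\varepsilon_i$ with $i,\bar i\in A$.

Now read a root word from left to right. Write the current root as $\beta=t_a-t_b$, taking $b=o$ for a short root of type B. Its *arrows* are $a\to b$ and, outside type A, $\bar b\to\bar a$.

* **(S1)** Suppose the type is not A, $a\in A$, and $\bar b\in A\cup\{o\}$. If $\varepsilon_a-\varepsilon_b\in L$, the process fails. Otherwise add $b,\bar a$ to $A$ and adjoin $\varepsilon_a-\varepsilon_b$ to $L$.
* **(S2)** In all other cases at most one arrow starts in $A$. If one does and its end is not in $A$, add its end to $A$. Otherwise the process fails.

**Weights.** For $A\subset[N]$, let $\mu_1>\mu_2>\cdots$ list $[m]\setminus A$, and let $\nu_1>\dots>\nu_r$ list $A\setminus[m]$. With $p=m+1-|A|$, put
$$H_m(A)=\sum_{1\le i_1\le\dots\le i_p\le r}\ \prod_{l=1}^p\bigl(t_{\mu_{i_l+l-1}}-t_{\nu_{i_l}}\bigr).\tag{1}$$
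This is $1$ if $p=0$, and $0$ if $p<0$.

Suppose $A$ contains at least $k$ *pairs* $\{i,\bar i\}$, and fix any $k$ of them. Put $H_m^{(k)}(A)=\sum H_m(A')$, summed over the $2^k$ sets $A'$ obtained by deleting one element from each fixed pair.

In type D, suppose $A\neq\emptyset$ contains no pair. If $A=y[p]$ for some $y\in W$, put $\tau_m(A)=\xi^{v'_{p,m}}(y)$, read as $0$ when $p=m=n$. Otherwise $A=y\{1,\dots,n-1,n+1\}$ for some $y\in W$, and we put $\tau_m(A)=\xi^{v'_{n-1,m}s_n}(y)$. Here $\xi^v(y)$ is the restriction to the fixed point $y$. Billey's formula [Bi] writes it as a sum of products of positive roots.

**Theorem A.** *Let $(u,w,d)$ be admissible and let $v$ be $v_{j,m}$ or $v'_{j,m}$. Run the $j$-process on any root word for $(u,w,d)$. If it fails, then $c_{u,v}^{w,d}=0$.*

*Otherwise let $(A,L)$ be the final state, $A_*=A\cap[N]$ and $k=|A_*|-j-D$. Let $\sigma$ be the number of steps (S1) with $b=o$. Then $k\ge0$, the set $A_*$ contains at least $k$ pairs, and*
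$$c_{u,v_{j,m}}^{w,d}=2^{\sigma-\delta}H_m^{(k)}(A_*),\qquad
c_{u,v'_{j,m}}^{w,d}=\begin{cases}H_m^{(k-1)}(A)&k\ge1,\\ \tau_m(A)&k=0.\end{cases}$$
*Here $\delta=1$ if the type is B and $j\le n\le m$, and $\delta=0$ otherwise. Every linear factor in these formulas is a positive root or a sum of two positive roots.*

In particular, every non-equivariant quantum Pieri coefficient is $0$ or a power of $2$. In type A we have $k=\sigma=0$. By Lemmas 6 and 7, a nonzero coefficient is then the restriction of the shorter special class $\xi^{s_m\cdots s_{j+D}}$ to a point $y$ with $y[j+D]=A$. This is the form of Robinson's formula.

**Example.** In type $C_3$ let $u=s_2s_3s_2s_1$, $w=s_2s_1u$, $d=0$ and $j=2$. A root word is $(\alpha_1,\alpha_2)$. The set $A$ grows as $\{1,5\}\to\{1,2,5,6\}\to\{1,2,3,5,6\}$, so $k=1$. Hence
$$c_{u,s_3s_2}^{w,0}=2,\qquad c_{u,s_2s_3s_2}^{w,0}=(t_1-t_3)+(t_1+t_2)+(t_2-t_3).$$
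The triple $(u,s_2,\theta^\vee)$ has root word $(\alpha_1,\alpha_2,-\theta)$. The last step enlarges only $L$, so $k=0$. Thus $q_1q_2q_3\,\xi^{s_2}$ has coefficient $1$ in $\xi^u\star\xi^{s_2s_3s_2}$.

### 2.3 The two-row rule

Let $G=SL_n$ and $1\le i<j\le n$. Let $W_{i,j}$ be the set of $v\in S_n$ whose code $c_a(v)=\#\{b>a:v(b)<v(a)\}$ vanishes for $a\ne i,j$. Such a $v$ is determined by $(v(i),v(j))$.

A *pattern* is a set partition of a subset of $\{0,1,\dots,n\}$ containing $0$. Elements of that subset are *present*, and the others are *absent*. For distinct $a,b\in[n]$ with $a$ present, the *move* $a\to b$ is defined in two cases:

* If $b$ is absent, put $b$ in the block of $a$.
* If $b$ lies in a block of size at least $2$ not containing $a$, make $b$ a singleton.

For distinct $p,r\in\{0,\dots,n\}$, the pattern $\pi_{p,r}$ has singletons $1,\dots,\min(p,r)$. If $p<r$, its other block is $\{0,p+1,\dots,r\}$. If $p>r$, its other blocks are $\{0\}$ and $\{r+1,\dots,p\}$.

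A *straightening tree* of a pattern $\pi$ is built recursively. If no move $b\to a$ with $a<b$ is defined, then $\pi$ is a leaf. Otherwise choose such a move, with result $\pi^+$. One child of $\pi$ is $\pi^+$, with edge weight $t_a-t_b$. The other children have edge weight $1$:

* If $a$ is absent, take $\pi$ with $b$ replaced by $a$.
* If $a$ is present, with block $K\sqcup\{a\}$, take $\pi^+$ with $K$ merged into the block of $b$. If $b$ is not a singleton, also take $\pi^+$ with $b$ deleted.

**Theorem B.** *Let $(u,w,d)$ be admissible and $v\in W_{i,j}$. Start with the pattern*
$$\{u(1)\},\ \dots,\ \{u(i)\},\ \{0,u(i+1),\dots,u(j)\}.$$
*Read any root word from left to right, making the move $a\to b$ for each root $t_a-t_b$. If some move is undefined, then $c_{u,v}^{w,d}=0$.*

*Otherwise take any straightening tree of the final pattern. It is finite, and $c_{u,v}^{w,d}$ is the sum, over its leaves equal to $\pi_{v(i),v(j)}$, of the product of the edge weights on the path to that leaf.*

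**Example.** Let $u=135246$, $w=246135$, $d=0$ and $(i,j)=(2,3)$. The root word $(\alpha_1,\alpha_3,\alpha_5)$ gives the pattern $12|34|056$. The leaves of weight $1$ are $\pi_{3,5}$ twice, $\pi_{2,6}$ and $\pi_{4,3}$. So the coefficients for $v=135246,\ 126345,\ 143256$ are $2,1,1$.

## 3. Parametrizing the curves

Let $\overline M=\overline M_{0,3}(X,d)$, with marked points named $0,1,\infty$. For $d\geq0$ it is irreducible of dimension $\dim X+\langle2\rho,d\rangle$, and the maps from $\mathbb P^1$ form a dense open subset [FP, KP]. Put
$$M(u,w,d)=\mathrm{ev}_0^{-1}(X^u)\cap\mathrm{ev}_\infty^{-1}(X_w).$$
Let $M^\circ(u,w,d)$ be its open subset of maps $f:\mathbb P^1\to X$ with $f(0)\in B^-uB/B$ and $f(\infty)\in BwB/B$.

**Lemma 1.** *$M(u,w,d)$ is nonempty exactly when $(u,w,d)$ is admissible. It is then irreducible and generically reduced of dimension $D$, and $M^\circ(u,w,d)$ is dense in it.*

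*Proof.* We follow the method of [BCMP]. Suppose an irreducible $B$-variety maps equivariantly onto $X_y$. A subgroup of $B$ acts simply transitively on the open cell of $X_y$. So over that cell the map is a product, and its fibre is irreducible.

Applying this to the $G$-equivariant map $\mathrm{ev}_\infty$, we see that it is locally trivial with irreducible fibre. Hence $Y=\mathrm{ev}_\infty^{-1}(X_w)$ is irreducible of dimension $\ell(w)+\langle2\rho,d\rangle$. Buch and Mihalcea [BM] proved that $\mathrm{ev}_0(Y)=X_y$ with $y=w\cdot\mathsf z_d$. This gives the first claim.

Since $BB^-$ is dense in $G$, Kleiman's theorem applies, without translation, to $X^u$ and any $B$-stable subvariety of $Y$. So $M(u,w,d)$ is a generically transverse intersection of pure dimension $D$, and no component lies in a proper closed $B$-stable subset of $Y$. By dimension, no component lies over an $X^{u'}$ with $u'>u$. Thus $M^\circ(u,w,d)$ is dense.

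For the same reason, the part lying over $X^u\cap ByB/B$ is dense. By the first paragraph it is the product of this irreducible variety and an irreducible fibre. ∎

For a class $\eta$ on $X$ put $\langle\eta\rangle=\int_{M(u,w,d)}\mathrm{ev}_1^*\eta$. By Lemma 1 and the definition of the quantum product [Mi],
$$c_{u,v}^{w,d}=\langle\xi^v\rangle .$$

Let $U_\gamma=\{x_\gamma(c):c\in\mathbb C\}$ denote the root subgroups.

**Proposition 2.** *Every admissible triple has a root word. Any root word $(\beta_1,\beta_2,\dots)$ has length $D$, and there is a birational map*
$$\phi:U_{-\beta_D}\times\dots\times U_{-\beta_1}\dashrightarrow M(u,w,d)$$
*with $\mathrm{ev}_1\phi(g_D,\dots,g_1)=g_D\cdots g_1uB$.*

*Proof.* **Step 1: loops.** Let $U$ be the unipotent radical of $B$, let $\zeta$ be the coordinate on $\mathbb P^1$, and read $\zeta^\lambda$ as $\lambda(\zeta)$. Put
$$I_0=\{g\in G(\mathbb C[[\zeta]]):g(0)\in B^-\},\qquad I_\infty=\{g\in G(\mathbb C[[\zeta^{-1}]]):g(\infty)\in B\}.$$
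By the Iwasawa decomposition, the $I_0$-orbits $O^{\hat u}$ on $(G/U)(\mathbb C(\!(\zeta)\!))$ are indexed by $W_{\rm af}$. So are the $I_\infty$-orbits $O_{\hat w}$ on $(G/U)(\mathbb C(\!(\zeta^{-1})\!))$.

Consider morphisms $F:\mathbb C^*\to G/U$, modulo right multiplication by constants in $T$. Let $\mathcal Y(\hat u,\hat w)$ be the set of those lying in $O^{\hat u}$ at $0$ and in $O_{\hat w}$ at $\infty$. We claim that projection to $X$ gives a bijection
$$\mathcal Y(u\zeta^\lambda,w\zeta^\mu)\longrightarrow M^\circ(u,w,\mu-\lambda).$$
The projection $f$ of $F$ has $f(0)$ and $f(\infty)$ in the required cells. For a highest weight vector $\mathbf v_\omega$, the vector $F(\zeta)\mathbf v_\omega$ is a Laurent polynomial with no zero on $\mathbb C^*$. Its lowest and highest exponents are $\langle\omega,\lambda\rangle$ and $\langle\omega,\mu\rangle$, so $f$ has degree $\mu-\lambda$.

Conversely, every $f$ lifts, because $T$-bundles on $\mathbb C^*$ are trivial. The lifts are the $F\zeta^\kappa$ with $\kappa\in Q^\vee$, and exactly one has the prescribed $\lambda$. This proves the claim.

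We use the bijection to regard $\mathcal Y(\hat u,\hat w)$ as a variety. It is nonempty exactly when $\hat u\preceq\hat w$. It is then irreducible of dimension $\ell^\infty(\hat w)-\ell^\infty(\hat u)$, where $\ell^\infty(w\zeta^\mu)=\ell(w)+\langle2\rho,\mu\rangle$ is the semi-infinite length. We use the standard fact that $\ell^\infty(s_i\hat w)-\ell^\infty(\hat w)$ is $-1$ if $i$ is a descent of $\hat w$, and $+1$ otherwise.

**Step 2: rank one.** For $i\neq0$ put $U_i^\pm=U_{\pm\alpha_i}$. Put $U_0^+=\{x_{-\theta}(c\zeta^{-1})\}$ and $U_0^-=\{x_\theta(c\zeta)\}$. Then $U_i^+\subset I_\infty$ and $U_i^-\subset I_0$. Let $G_i$ be generated by $T$ and $U_i^\pm$, let $B_i=TU_i^+$, and let $\dot s_i\in G_i$ represent $s_i$.

We have $I_\infty=B_iJ$, where $J$, the pro-unipotent radical of the minimal parahoric subgroup, is normalized by $G_i$. If $i$ is a descent of $\hat w$, then $U_i^+$ fixes the point $s_i\hat wU$. Hence $O_{s_i\hat w}=JTs_i\hat wU$, and
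$$O_{\hat w}=B_i\dot s_i\,O_{s_i\hat w}=(G_i\setminus B_i)\,O_{s_i\hat w}.\tag{2}$$
The same argument at $0$ shows that $G_i$ preserves $O^{\hat u}\cup O^{s_i\hat u}$ for every $\hat u$.

**Step 3: the recursion.** Let $\hat u\preceq\hat w$ and let $i$ be a descent of $\hat w$. Each of the two maps below has closed graph, defined by an equality of maps on $\mathbb C^*$. In characteristic zero, an injective map with closed graph between irreducible varieties of equal dimension is birational.

Suppose $\hat u\preceq s_i\hat w$. By (2), multiplication gives a map
$$(U_i^-\setminus1)\times\mathcal Y(\hat u,s_i\hat w)\to\mathcal Y(\hat u,\hat w).$$
It is injective, because by (2) no element of $U_i^-\setminus1$ sends a point of $O_{s_i\hat w}$ into $O_{s_i\hat w}$. The dimensions agree, so it is birational.

Suppose instead that $\mathcal Y(\hat u,s_i\hat w)=\emptyset$, and let $F\in\mathcal Y(\hat u,\hat w)$. Since $G_i=U_i^-B_i\sqcup\dot s_iB_i$, (2) gives $F=gF'$ with $F'\in O_{s_i\hat w}$ and $g\in U_i^-\cup\{\dot s_i\}$. By assumption $F'\notin O^{\hat u}$. So $g=\dot s_i$ and $F'\in O^{s_i\hat u}$. Therefore
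$$\dot s_i^{-1}\mathcal Y(\hat u,\hat w)\subset\mathcal Y(s_i\hat u,s_i\hat w).\tag{3}$$
In particular $s_i\hat u\preceq s_i\hat w$. The length formula shows that the right side has dimension at most that of the left. So the dimensions are equal and the inclusion is birational.

Evaluation at $\zeta=1$ identifies $U_i^-$ with $U_{-\alpha_i}$ and sends $\dot s_i$ to a representative of $s_{\alpha_i}$. Also $\mathcal Y(\hat u,\hat u)$ consists of the constant map $uB$. Induction along (R1) and (R2) now constructs $\phi$ and shows that the word has length $D$.

**Step 4: termination.** Let $\nu=w(2\rho^\vee)$ and let $\zeta^\nu=s_{i_1}\cdots s_{i_r}$ be reduced, so $r=\langle2\rho,2\rho^\vee\rangle$. Applying $s_{i_1},\dots,s_{i_r}$ in turn sends $\hat w$ to $\zeta^{-\nu}\hat w=\hat w\zeta^{-2\rho^\vee}$. This lowers $\ell^\infty$ by $r$, so every step is a descent. The word can therefore be repeated periodically.

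Rule (R1) lowers the dimension and (R2) preserves it. If the recursion never stopped, then from the start of some period only (R2) would occur. Let $(\hat u,\hat w)$, with $\hat w=w\zeta^\mu$, be the pair at that moment, and take $F\in\mathcal Y(\hat u,\hat w)$. By (3), $\zeta^{-l\nu}F\in O_{\zeta^{-l\nu}\hat w}$ for all $l\ge0$.

Write $F\mathbf v_\rho=\sum_\chi p_\chi(\zeta)$ in weight components. Comparing highest exponents gives, for each nonzero $p_\chi$,
$$\deg p_\chi+l\,\langle w\rho-\chi,\nu\rangle\le\langle\rho,\mu\rangle\quad\text{for all }l\geq 0.$$
Since $\langle w\rho-\chi,\nu\rangle>0$ for $\chi\ne w\rho$, the map $f$ is constant with value $wB$. Then $\hat u=\hat w$, and the recursion would have stopped. ∎

## 4. Sweeping

Let $S$ be a torus and $R$ a representation of $G\times S$. Let $R_0\subset R$ be a $B\times S$-stable subspace, and put $\mathcal E=G\times_BR_0\subset X\times R$. Given a root word, put
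$$Z_0=uR_0,\qquad Z_l=\overline{U_{-\beta_l}Z_{l-1}} .$$
These varieties are irreducible and $T\times S$-stable. Let $\kappa_l$ be the degree of $U_{-\beta_l}\times Z_{l-1}\to Z_l$. It is $0$ when $Z_{l-1}$ is $U_{-\beta_l}$-stable.

**Lemma 3.** *In $H^*_{T\times S}(R)=H^*_{T\times S}(\mathrm{pt})$, the Euler class satisfies*
$$\langle e(R/\mathcal E)\rangle=\kappa_1\cdots\kappa_D\,[Z_D].$$

*Proof.* The subbundle $\mathrm{ev}_1^*\mathcal E\subset M(u,w,d)\times R$ has class $\mathrm{ev}_1^*e(R/\mathcal E)$. So the left side is the pushforward of its fundamental class along the proper projection to $R$. By Proposition 2, this projection is birationally the map
$$U_{-\beta_D}\times\dots\times U_{-\beta_1}\times Z_0\to Z_D,\qquad(g_D,\dots,g_1,x)\mapsto g_D\cdots g_1x.$$
This is a composite of dominant maps of degrees $\kappa_1,\dots,\kappa_D$. ∎

We identify a class on $X$ with the function on $W$ given by its restrictions to fixed points. For $A\subset[N]$ and $y\in W$ put
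$$g_A(z)=\prod_{a\in[N]\setminus A}(z+t_a),\qquad E_j(z)(y)=g_{y[j]}(z).$$
Take $R=V$, scaled by $S=\mathbb C^*$ with weight $z$, and $R_0=\langle\mathbf e_a:a\le j\rangle$. Then $e(R/\mathcal E)=E_j(z)$, except in type B with $j\le n$, where it is $zE_j(z)$.

## 5. Proof of Theorem A

### 5.1 The swept varieties

Normalize the invariant form to be $\sum_{i\le\bar i}x_ix_{\bar i}$ in types B and D, and $\sum_{i\le n}x_i\wedge x_{\bar i}$ in type C. Put $V_A=\langle\mathbf e_a:a\in A\rangle$ and
$$\Phi(x)=\sum_{i\le\bar i}x_ix_{\bar i}\,\varepsilon_i,\qquad Z(A,L)=\{x\in V_A:\Phi(x)\in L\}.$$
Let $P(A)=\{i\le\bar i:i,\bar i\in A\}$. In type A put $\Phi=0$ and $P(A)=\emptyset$.

Call $(A,L)$ *good* if the coordinates that do not vanish identically on $L$ are exactly those indexed by $P(A)$. The initial state is good, and its variety is $Z_0$.

**Lemma 4.** *For a good state, $Z(A,L)$ is an irreducible, generically reduced complete intersection of $c=|P(A)|-\dim L$ quadrics in $V_A$, each of weight $2z$. No $x_a$ with $a\in A$ vanishes identically on it.*

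*Proof.* The map $\Phi:V_A\to\mathbb C^{P(A)}$ is a product of a projection and maps of the forms $(x,y)\mapsto xy$ and $x\mapsto x^2$. So it is flat. Hence $Z(A,L)$ has codimension $c$, and the preimage of the dense set $L^\circ=L\cap(\mathbb C^*)^{P(A)}$ is dense in it.

If $o\notin A$, that preimage is the product of $L^\circ$, a torus and an affine space. If $o\in A$, replace $L^\circ$ by the double cover extracting a square root of its $o$-coordinate. This cover is smooth and irreducible, since that coordinate is a nonzero linear form on $L$. All the claims follow. ∎

**Lemma 5.** *Apply one step of the process, with root $\beta$, to a good state with variety $Z$. If the step fails, then $Z$ is $U_{-\beta}$-stable. Otherwise the new state is good, and its variety is $Z'=\overline{U_{-\beta}Z}$. The degree of $U_{-\beta}\times Z\to Z'$ is $2$ for a step (S1) with $b=o\in A$, and $1$ otherwise.*

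*Proof.* Write $U_{-\beta}=\{g_s:s\in\mathbb C\}$ and $\hat\beta=\varepsilon_a-\varepsilon_b$.

If $b\ne o$, then $g_s$ adds $sx_a$ to $x_b$. Outside type A, and if $b\ne\bar a$, it also adds $\pm sx_{\bar b}$ to $x_{\bar a}$. The sign is $+$ exactly in type C when just one of $a,b$ is at most $n$. So outside type A there is a constant $C\ne0$ with
$$\Phi(g_sx)=\Phi(x)+Cs\,x_ax_{\bar b}\,\hat\beta .\tag{4}$$
If $b=o$, then $g_s$ sends $x_o\mapsto x_o+sx_a$ and $x_{\bar a}\mapsto x_{\bar a}-2sx_o-s^2x_a$. So
$$\Phi(g_sx)=\Phi(x)+\bigl(x_o^2-(x_o+sx_a)^2\bigr)\hat\beta .\tag{5}$$

*Case (S1).* The state $(A\cup\{b,\bar a\},L+\mathbb C\hat\beta)$ is good. By (4) and (5), its variety $Z'$ contains $U_{-\beta}Z$. If $\hat\beta\in L$, goodness gives $b,\bar a\in A$. Then $Z'=Z$, and $Z$ is stable.

Suppose $\hat\beta\notin L$. The number $|A|-|P(A)|$ counts the $i\in[n]$ with $\{i,\bar i\}\cap A\ne\emptyset$, so it is unchanged. By Lemma 4, $\dim Z'=\dim Z+1$. Choose a linear form $\psi$ with $\psi(L)=0$ and $\psi(\hat\beta)=1$. Let $x'=g_sx$ with $(s,x)\in\mathbb C\times Z$ general.

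If $b\ne o$, then $\psi\Phi(x')=Cs\,x'_ax'_{\bar b}$. So $x'$ determines $s$ and $x$, and the degree is $1$.

If $b=o$, then $x_o^2=\psi\Phi(x')+(x'_o)^2$ and $s=(x'_o-x_o)/x'_a$. When $o\notin A$ we have $x_o=0$, and the degree is $1$. When $o\in A$ there are at most two preimages. Both occur, because $g_{-2x_o/x_a}x$ is $x$ with $x_o$ negated, which also lies in $Z$.

In each case the map is generically finite, so by dimension it dominates $Z'$.

*Case (S2).* If no arrow starts in $A$, then $U_{-\beta}$ acts trivially on $V_A$. Otherwise let $p\to r$ be the arrow starting in $A$. On $V_A$, the element $g_s$ only adds a nonzero multiple of $sx_p$ to $x_r$. Outside type A we have $r\ne o$ and $\bar r\notin A$. So $\Phi$ does not involve $x_r$ on $V_{A\cup\{r\}}$.

If $r\in A$, it follows that $Z$ is stable. If $r\notin A$, then $P(A\cup\{r\})=P(A)$ and $Z'=Z\times\mathbb C\mathbf e_r$. The ratio $x'_r/x'_p$ recovers $s$, so the degree is $1$. ∎

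We claim that
$$\langle E_j(z)\rangle=\begin{cases}0&\text{if the process fails,}\\ 2^\sigma(2z)^k\,g_{A_*}(z)&\text{otherwise.}\end{cases}\tag{6}$$
The first line follows from Lemmas 3 and 5. In the second case, $Z_D$ has codimension $c=|A|-\dim Z_0-D$ in $V_A$. Its class is $(2z)^c\prod_{a\notin A}(z+t_a)$, where the product may include $a=o$. There are four situations.

| Situation | $e(R/\mathcal E)$ | $c$ | $[Z_D]$ | $\prod\kappa_l$ |
|---|---|---|---|---|
| types A, C, D | $E_j$ | $k$ | $(2z)^kg_{A_*}$ | $1$ |
| B, $j>n$ | $E_j$ | $k$ | $(2z)^kg_{A_*}$ | $2^\sigma$ |
| B, $j\le n$, $\sigma=0$ | $zE_j$ | $k$ | $z(2z)^kg_{A_*}$ | $1$ |
| B, $j\le n$, $\sigma>0$ | $zE_j$ | $k+1$ | $(2z)^{k+1}g_{A_*}$ | $2^{\sigma-1}$ |

In the last row, the first step (S1) with $b=o$ adds $o$ to $A$ and has degree $1$. In every row, Lemma 3 gives (6).

If $P(A)\ne\emptyset$, then $L\neq0$, so $c\le|P(A)|-1$. Hence $A_*$ contains at least $k$ pairs. In types B and D with $j\le n$, the space $L$ lies in the hyperplane where the coordinates sum to zero. So in those cases
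$$P(A)\ne\emptyset\ \Longrightarrow\ 1\le c\le|P(A)|-1.\tag{7}$$
In particular $k\ge0$ in every row of the table.

### 5.2 Extracting the special classes

Let $\Delta_m$ be the divided difference in $z$ at the nodes $-t_{m+1},\dots,-t_N$:
$$\Delta_mf=\sum_{a=m+1}^N\frac{f(-t_a)}{\prod_{m<b\le N,\ b\ne a}(t_b-t_a)},$$
where $a$ and $b$ are integers.

**Lemma 6.** *$\Delta_mg_A=H_m(A)$, and $\Delta_m\bigl((2z)^kg_A\bigr)=H_m^{(k)}(A)$.*

*Proof.* Cancel the factors of $g_A$ with $a>m$. What remains is the divided difference $h(l,r)$ of $(z+t_{\mu_1})\cdots(z+t_{\mu_l})$ at $-t_{\nu_1},\dots,-t_{\nu_r}$, where $l=|[m]\setminus A|$. The Leibniz rule gives
$$h(l,r)=(t_{\mu_l}-t_{\nu_r})\,h(l-1,r)+h(l-1,r-1).$$
The initial values are $h(l,0)=0$, $h(0,1)=1$, and $h(0,r)=0$ for $r>1$.

The sum (1), in which $p=l-r+1$, has the same initial values. It satisfies the same recursion, by separating the terms with $i_p=r$. The second claim follows from $2z=(z+t_i)+(z+t_{\bar i})$. ∎

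Put $(\partial_if)(y)=(f(ys_i)-f(y))/y\alpha_i$, and $\partial_{2n-i}=\partial_i$ in types B, C, D. By [KK], $\partial_i\xi^v=\xi^{vs_i}$ if $vs_i<v$, and $\partial_i\xi^v=0$ otherwise. Also $\xi^v(1)=0$ for $v\ne1$.

**Lemma 7.** *We have $\xi^{v_{j,m}}=2^{-\delta}\Delta_mE_j$. In type D we have $\xi^{v'_{j,m}}=\Delta_m(E_j/2z)$, and $\Delta_m(g_A/2z)=\tau_m(A)$ whenever $A\neq\emptyset$ contains no pair.*

*Proof.* Except for $j=n$ in type D, we have $s_j[j]=[j-1]\cup\{j+1\}$. This gives
$$\partial_jE_j=E_{j+1},\tag{8}$$
with an extra factor $2$ for $j=n$ in type B. For the $j$ that occur in $v_{j,m}$, every other simple reflection preserves $[j]$, so its operator kills $E_j$.

The word $s_m\cdots s_j$ admits no cancellation, commutation or braid move. So it is the unique reduced word of $v_{j,m}$, and $s_j$ is the only right descent. Moreover $\Delta_mE_{m+1}=1$, and $\Delta_mE_j$ vanishes at the identity for $j\le m$. A function on $W$ is determined by its value at the identity and its images under all $\partial_i$. Descending induction on $j$ proves the first formula.

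In type D, $\xi^{v'_{1,m}}$ is pulled back from the class of $\mathbb P\langle\mathbf e_{m+1},\dots,\mathbf e_{2n}\rangle$ in the quadric of isotropic lines. Let $a=y(1)$. The value of this class at $y$ is $0$ if $a\le m$. Otherwise it is the product of normal weights
$$\prod_{i\le m,\ i\ne\bar a}(t_i-t_a).$$
These are exactly the values of $\Delta_m(E_1/2z)$.

Applying $\partial_1,\dots,\partial_{j-1}$ and (8) gives the second formula. It also gives $\Delta_n(E_n/2z)=0$. Finally,
$$(\partial_nE_{n-1})(y)=g_{y\{1,\dots,n-1,n+1\}},$$
and $s_n$ is a right descent of $v'_{n-1,m}=s_m\cdots s_n$. Evaluating these identities at $y$ gives the formula for $\tau_m$. ∎

### 5.3 Conclusion

Apply $\Delta_m$ to (6), after dividing by $2z$ when $v=v'_{j,m}$. Lemmas 6 and 7 give the formulas of Theorem A. In the case $v=v'_{j,m}$ and $k=0$, the set $A$ contains no pair by (7).

It remains to check positivity. Each factor in (1) is $t_\mu-t_\nu$ with $\mu\le m<\nu$. It is a positive root or a sum of two positive roots, unless the type is D and $(\mu,\nu)=(n,n+1)$.

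That exception forces $m=n$, so $v=v'_{j,n}$. It also forces the factor to be $t_{\mu_1}-t_{\nu_r}$, which occurs in (1) only when $r=1$. But by (7), each set $A'$ in $H_n^{(k-1)}(A)$ still contains two pairs, so $r\ge2$. The exception therefore never occurs. ∎

## 6. Proof of Theorem B

**Step 1: sweeping.** Take $R=V\oplus V$, with the summands scaled by weights $z_1$ and $z_2$, and take $R_0=V_{[i]}\oplus V_{[j]}$. Then $e(R/\mathcal E)=E_i(z_1)E_j(z_2)$.

View $(x,x')\in R$ as a list of rows $\mathbf r_a=(x_a,x'_a)$, and put $\mathbf r_0=(0,1)$. Let $Z(\pi)$ be the set where absent rows vanish and rows in the same block are proportional. It is a product of irreducible varieties. Its dimension is the number of present elements of $[n]$, plus the number of blocks, minus $1$. The starting pattern has variety $uR_0$.

For $\beta=t_a-t_b$, the group $U_{-\beta}$ replaces $\mathbf r_b$ by $\mathbf r'_b=\mathbf r_b+s\mathbf r_a$. If the move $a\to b$ is undefined, then $a$ is absent, or $b$ is a singleton, or $a$ and $b$ share a block. In each case $Z(\pi)$ is stable.

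If the move produces $\pi'$, then $U_{-\beta}Z(\pi)\subset Z(\pi')$, and the dimension rises by one. When $b$ was absent, $s$ is recovered from $\mathbf r'_b=s\mathbf r_a$. Otherwise it is recovered from
$$\det(\mathbf r'_b,\mathbf r_c)=s\det(\mathbf r_a,\mathbf r_c),$$
where $c\ne b$ lies in the old block of $b$. So the degree is $1$.

Write $[\pi]=[Z(\pi)]$. By Lemma 3, $\langle E_i(z_1)E_j(z_2)\rangle$ is $0$ if some move is undefined. Otherwise it is the class of the final pattern.

**Step 2: classes of patterns.** Put $t_0=-z_2$, $\ \lambda_a=(z_1+t_a)(z_2+t_a)$, and
$$h_K=\frac{\prod_{a\in K}(z_1+t_a)-\prod_{a\in K}(z_2+t_a)}{z_1-z_2}.$$
For a block $K$ with $0\notin K$, this is the Thom–Porteous class of the $|K|\times2$ matrices of rank at most one. If $0\in K$, it equals $\prod_{a\in K\setminus0}(z_1+t_a)$. Hence
$$[\pi]=\prod_{a\text{ absent}}\lambda_a\prod_{K\in\pi}h_K .$$
Without the marked block, this product appears in [Yu].

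Order monomials in $z_1,z_2$ by total degree, and then by the exponent of $z_2$. The leading term of $[\pi_{p,r}]$ is $z_1^{n-p}z_2^{n-r}$ for $p<r$, and $z_1^{n-p}z_2^{n-r-1}$ for $p>r$. These monomials are distinct. So the $[\pi_{p,r}]$ are linearly independent over $H_T^*(\mathrm{pt})$.

**Step 3: a Cauchy identity.** We claim that
$$E_i(z_1)E_j(z_2)=\sum_{v\in W_{i,j}}[\pi_{v(i),v(j)}]\,\xi^v.\tag{9}$$

First let $(i,j)=(1,2)$. The left side is pulled back from the variety of flags $F_1\subset F_2$, so only $v\in W_{1,2}$ occur. Put $(p,r)=(v(1),v(2))$. The variety $X_v$ maps birationally onto
$$\{F_1\subset V_{[p]},\ F_2\subset V_{[r]}\}\quad\text{if }p<r,\qquad\{F_2\subset V_{[p]},\ F_2\cap V_{[r]}\ne0\}\quad\text{if }p>r.$$
A general $(x,x')\in F_1\oplus F_2$ determines $F_1$ and $F_2$. So $\mathcal E|_{X_v}$ maps birationally onto $Z(\pi_{p,r})$. As in Lemma 3, the coefficient of $\xi^v$ is $\int_{X_v}e(R/\mathcal E)=[\pi_{p,r}]$.

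Now apply $\partial_2,\dots,\partial_{j-1}$ and then $\partial_1,\dots,\partial_{i-1}$. By (8), the left side becomes $E_i(z_1)E_j(z_2)$. On the right, the entry $r$ moves to position $j$ and the entry $p$ moves to position $i$. A term survives exactly when $r$ and $p$ exceed all the entries they pass. This says that the resulting permutation lies in $W_{i,j}$, which proves (9).

**Step 4: straightening.** For disjoint sets $K,K',\{a\},\{b\}$, clearing denominators verifies the identities
$$\lambda_a\,h_{K'\cup b}=(t_a-t_b)\,h_{K'\cup\{a,b\}}+\lambda_b\,h_{K'\cup a},$$
$$h_{K\cup a}\,h_{K'\cup b}=(t_a-t_b)\,h_Kh_{K'\cup b}+h_{K\cup K'\cup b}+\lambda_b\,h_Kh_{K'} .$$
Note that $h_\emptyset=0$ and $h_{\{a\}}=1$. So in a straightening tree, the class of each non-leaf is the weighted sum of the classes of its children. The first identity covers $a$ absent, and the second covers $a$ present.

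To see that the tree is finite, give each element of $[n]$ a status. The status is $0$ if it is absent, $1$ if its block has size at least $2$, and $2$ if it is a singleton. In every child the status of $a$ increases, and only that of $b>a$ can decrease. So the status vector increases lexicographically along every edge.

In a leaf, the present elements of $[n]$ form a nonempty initial segment. If one of them lies in a block of size at least $2$, that block contains all later present elements. Hence every leaf is some $\pi_{p,r}$.

Apply $\langle\,\cdot\,\rangle$ to (9). By Step 1, the sum $\sum_vc_{u,v}^{w,d}[\pi_{v(i),v(j)}]$ is zero if some move is undefined. Otherwise it is the weighted sum of the classes of the leaves. Comparing coefficients by Step 2 proves Theorem B. ∎
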